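\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\sU}{\mathscr U}
\newcommand{\sD}{\mathscr D}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
\newcommand{\ups}{\upsilon}
\newcommand{\md}{\mathrm d}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Probabilistic cellular automata, the Harris inequality and sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hartarsky's theorem that attractive absorbing probabilistic cellular automata die out exponentially fast in the interior of their uniqueness phase, and that this interior is dense in the phase. The argument adapts an idea of Vanneuville from percolation, and its only tool is the Harris inequality. It needs no decision trees, differential inequalities or renormalisation, and it gives an explicit rate of decay.
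\end{abstract}

\section{Introduction}
Subcritical percolation has exponentially decaying connection probabilities, as shown by Menshikov \cite{Men} and by Aizenman and Barsky \cite{AB}. Hartarsky \cite{Har} obtained the counterpart of this result for all attractive absorbing probabilistic cellular automata (PCA; definitions are in Section~\ref{subsec:models}). He used the randomised algorithm method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, which is based on the OSSS inequality \cite{OSSS}. B\'erard, Dembin and Mar\^ech\'e \cite{BDM} later carried the same method over to continuous time.

Lighter arguments exist for more special models. Swart \cite{Swa} treated the contact process through a harmonic function, and Campailla and Swart \cite{CS} recently extended this to a class of additive particle systems. For Bernoulli percolation there are the short proofs of Duminil-Copin and Tassion \cite{DT} and of Vanneuville \cite{Van}. All of these rely on open paths or on additive duality. Neither is available for a general attractive PCA, where several sites may have to cooperate to produce a $1$.

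Our goal is to show that the general case nonetheless has a short proof, along the lines of \cite{Van}. We start one copy of the PCA from the full configuration at each time, and let the number of copies reaching a site play the role of the volume of its cluster.

\subsection{Models}
\label{subsec:models}
We work in the setting of \cite{Har}. Fix integers $d,r\ge1$ and let
\[R=\{-r,\dots,r\}^d\times\{-r,\dots,-1\}.\]
Everything below also applies to models without memory, for which the last factor is $\{-1\}$. A \emph{site} is a point $w=(x,t)\in\bbZ^d\times\bbZ$, and $t$ is its \emph{time}. We do not distinguish between a set and its indicator function.

\paragraph{Attractive PCA}
An \emph{up-family} is a family of subsets of $R$ closed under taking supersets. We write $\sU$ for the finite system of all up-families. It includes the empty family $\varnothing$ and the family $\Omega_R$ of all subsets of $R$. An \emph{attractive PCA} is specified by a probability measure $\ups$ on $\sU$, so these models form a simplex, which we give its usual topology.

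To run the PCA, take i.i.d.\ up-families $\cU_{x,t}$ with law $\ups$, whose joint law is denoted by $\bbP_\ups$. An initial condition $A\subset\bbZ^d\times\{-r,\dots,-1\}$ prescribes the states at times $-r,\dots,-1$. For $t\ge0$, the state $\eta^A_x(t)\in\{0,1\}$ is determined by
\[\eta^A_x(t)=1\quad\Longleftrightarrow\quad\left\{(y,s)\in R:\eta^A_{x+y}(t+s)=1\right\}\in\cU_{x,t}.\]
The last $r$ time layers form a Markov chain, and invariant measures refer to this chain. Its empty and full configurations are denoted by $\bzero$ and $\bone$. The PCA is \emph{absorbing} if $\ups(\{\Omega_R\})=0$, which means exactly that $\delta_\bzero$ is invariant.

\paragraph{Adding death}
For $p\in[0,1]$, we set
\begin{equation}
\label{eq:death}
\ups_p=p\ups+(1-p)\delta_\varnothing.
\end{equation}
Thus, each update is independently overruled by a $0$ with probability $1-p$.

\subsection{The subcritical phase}
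Let $S$ consist of the attractive PCA whose only invariant measure is $\delta_\bzero$. Interiors and closures are always taken relative to the set of absorbing attractive PCA. The result we reprove is \cite[Theorem 1.2]{Har}.

\begin{thm}[Hartarsky]
\label{th:main}
For each $\ups\in\Int(S)$, one can find $c,C>0$ such that
\begin{align}
\label{eq:main:1}\bbP_\ups\left(\eta^\bone_0(t)\neq0\right)&\le Ce^{-ct},\\
\label{eq:main:2}\bbP_\ups\left(\eta^A(t)\neq\bzero\right)&\le C|A|e^{-ct}
\end{align}
for every $t>0$ and every finite initial condition $A$. In addition, $S\subset\overline{\Int(S)}$.
\end{thm}

The proof in \cite{Har} combines a Russo formula, a non-binary version of the OSSS inequality, a revealment bound for an exploration algorithm, and the analysis of a system of differential inequalities from \cite[Lemma 3.1]{DRT}. For the last assertion it adds a block renormalisation and the Liggett--Schonmann--Stacey theorem \cite{LSS}. We use none of these. We only need the \emph{Harris inequality} \cite{Harris} (see \cite[Theorem 2.15]{BLM}): if $f$ and $g$ are bounded measurable functions of finitely many independent real random variables, both nondecreasing in each variable, then $\bbE[fg]\ge\bbE[f]\,\bbE[g]$.

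The strategy is due to Vanneuville \cite{Van}, who was in turn inspired by Russo \cite{Rus}. He showed that slightly lowering the percolation parameter has more effect than weighting the measure by $e^{-h|\mathcal C|}$, where $\mathcal C$ is the cluster of the origin and $h$ is small. To do so, he revealed edges one at a time and bounded the effect of each by the Harris inequality. Our Theorem~\ref{th:death} is an analogue of \cite[Theorem 2]{Van} and \cite[Theorem 1.1]{Van22}. Our contribution is a substitute for $|\mathcal C|$ that requires no paths (Lemma~\ref{lem:kill}). With it, sites can be revealed in a fixed order, and a one-line inequality (Lemma~\ref{lem:one}) replaces stochastic domination.

This last step turns a martingale into a supermartingale for a perturbed process, and is close in spirit to \cite{Swa}. Restarting from $\bone$ with the same randomness is familiar from coupling from the past \cite{PW}, and also occurs in the algorithm of \cite{Har}. Finally, in place of renormalisation we use a finite-size criterion of a classical type (compare \cite{Ham,Hol}), which we prove in full.

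\subsection{Parametrised models}
The other general result of \cite{Har} concerns continuously differentiable curves $(\nu^a)_{a\in[a_1,a_2]}$ of attractive PCA. Such a curve is \emph{strongly increasing} if there is $\kappa>0$ such that
\begin{equation}
\label{eq:strong}
\frac{\md}{\md a}\nu^a(\sD)\le-\kappa\left(1-\nu^a(\sD)\right)
\end{equation}
for all $a$ and all nonempty $\sD\subsetneq\sU$ that are downward closed for inclusion. Its critical value is $a_{\mathrm c}=\inf\{a:\nu^a\notin S\}$, with $\inf\varnothing=a_2$. A few extra lines recover \cite[Theorem 1.3]{Har}.

\begin{thm}[Hartarsky]
\label{th:curves}
If $(\nu^a)$ is strongly increasing and $a\in[a_1,a_{\mathrm c})$, then $\nu^a$ satisfies \eqref{eq:main:1} and \eqref{eq:main:2} for some $c,C>0$.
\end{thm}

\subsection{Organisation}
Section~\ref{subsec:copies} sets up the coupling. In Section~\ref{subsec:death} we prove the key estimate, from which Theorems~\ref{th:main} and~\ref{th:curves} are derived in Section~\ref{subsec:conclusion}. Section~\ref{sec:further} contains closing comments.

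\section{Proof of sharpness}
\subsection{Restarted copies}
\label{subsec:copies}
Let $\ups$ be an absorbing attractive PCA. For $X\subset R$, set
\[\varphi(X)=\varphi_\ups(X)=\ups(\{\cU\in\sU:X\in\cU\}).\]
Given the past, the sites of a time layer are updated independently, and a site which sees the pattern $X$ takes state $1$ with probability $\varphi(X)$. Hence, $\varphi$ determines the law of the process. It is nondecreasing, $\varphi(\varnothing)=0$, and $\varphi_{\ups_p}=p\varphi_\ups$.

Give the sites i.i.d.\ \emph{labels} $L_w$, uniform on $[0,1]$. For each integer $s\ge0$, define the \emph{copy} $\xi^s\subset\bbZ^{d+1}$ as follows. It contains every site of time less than $s$, while for $w$ of time at least $s$ we recursively set
\begin{equation}
\label{eq:copy}
w\in\xi^s\quad\Longleftrightarrow\quad L_w<\varphi\left(R\cap(\xi^s-w)\right).
\end{equation}
So $\xi^s$ is a trajectory of the PCA started from $\bone$ at time $s$. By induction on time, $\xi^s$ is nondecreasing in $s$ and in $\varphi$, and nonincreasing in each label. Likewise, $\xi^0$ contains the trajectory obtained from any other initial condition.

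We say that $\xi^s$ \emph{reaches} $w=(x,t)$ if $s\le t$ and $\xi^s\cap(w+R)\neq\varnothing$. This event depends on finitely many labels, all with times in $[s,t)$. Since $\varphi(\varnothing)=0$,
\begin{equation}
\label{eq:absorbing}
\text{$\xi^s$ reaches each of its elements of time at least $s$.}
\end{equation}
By translation invariance, for $s\le t$ the copy $\xi^s$ reaches $(x,t)$ with probability $\theta_{t-s}$, where
\[\theta_n=\theta_n(\ups)=\bbP\left(\xi^0\text{ reaches }(0,n)\right).\]

As $\xi^0\subset\xi^1$, the law of the Markov chain started from $\bone$ is stochastically nonincreasing in time. In particular, $\theta_n$ is nonincreasing and this law converges. The limit is invariant, because the range is finite, and it dominates all invariant measures, because $\bone$ is the largest initial condition. This gives the standard criterion
\begin{equation}
\label{eq:S}
\ups\in S\quad\Longleftrightarrow\quad\lim_{n\to\infty}\theta_n(\ups)=0.
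\end{equation}

\subsection{The effect of death}
\label{subsec:death}
The heart of the matter is the following estimate.

\begin{thm}
\label{th:death}
Let $\ups$ be an absorbing attractive PCA, let $k\ge1$ and assume that $0<p<1-\theta_k(\ups)$. Then, for all $n\ge0$,
\[\theta_n(\ups_p)\le\frac1p\left(\frac{p}{1-\theta_k(\ups)}\right)^{n/k}.\]
\end{thm}

For a site $w=(x,t)$ with $t\ge0$, we count the copies reaching it:
\[N_w=\left|\left\{s\in\{0,\dots,t\}:\xi^s\text{ reaches }w\right\}\right|.\]
This is a nonincreasing function of finitely many labels, all with times in $[0,t)$. We begin with a deterministic bound on the effect of killing one site.

\begin{lem}
\label{lem:kill}
Let $o$ and $w$ be sites with nonnegative times, and let $N_o^w$ be the value of $N_o$ when $L_w$ is replaced by $1$. Then, for all values of the labels,
\[N_o^w\le N_o\le N_o^w+N_w.\]
\end{lem}
\begin{proof}
The first inequality is monotonicity. If $\xi^s$ does not reach $w=(x,t)$, then either $s>t$ and $L_w$ is never used in $\xi^s$, or $w\notin\xi^s$ whatever the value of $L_w$. In both cases, changing $L_w$ leaves $\xi^s$ intact. So at most $N_w$ copies are affected, which gives the second inequality.
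\end{proof}

Next, let $\lambda=p\,\mathrm{Leb}+(1-p)\delta_1$ on $[0,1]$. Since $\lambda([0,b))=pb$ for $b\in[0,1]$, using i.i.d.\ labels of law $\lambda$ in \eqref{eq:copy} produces the $\ups_p$-PCA. The second lemma compares the two laws for a single label.

\begin{lem}
\label{lem:one}
If a measurable $g:[0,1]\to(0,\infty)$ satisfies $p\,g(1)\le g\le g(1)$, then
\[\int\frac{\lambda(\md u)}{g(u)}\le\left(\int_0^1g(u)\,\md u\right)^{-1}.\]
\end{lem}
\begin{proof}
By scaling, assume that $g(1)=1$. Writing $\bar g=\int_0^1g(u)\,\md u$, we have
\[\int\frac{\lambda(\md u)}{g(u)}=1+\int_0^1\frac{p}{g(u)}\,(1-g(u))\,\md u\le2-\bar g\le\frac1{\bar g}.\qedhere\]
\end{proof}

It remains to apply this to each label in turn.

\begin{proof}[Proof of Theorem~\ref{th:death}]
Throughout, $\bbP$ and $\bbE$ refer to uniform labels. Define $z\in(0,1)$ by $z^k(1-\theta_k(\ups))=p$. If $w=(x,t)$ and $N_w>k$, then some $\xi^s$ with $0\le s\le t-k$ reaches $w$, and hence so does $\xi^{t-k}$. Therefore, for every $w$ of nonnegative time,
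\begin{equation}
\label{eq:laplace}
\bbE\left[z^{N_w}\right]\ge z^k\,\bbP(N_w\le k)\ge z^k(1-\theta_k(\ups))=p.
\end{equation}

Let $o=(0,n)$. List the sites on whose labels $N_o$ depends as $w_1,\dots,w_m$, \emph{in order of nonincreasing time}. For $0\le i\le m$ and $u_1,\dots,u_i\in[0,1]$, let $F_i(u_1,\dots,u_i)>0$ be the expectation of $z^{N_o}$ when the labels of $w_1,\dots,w_i$ are frozen at $u_1,\dots,u_i$ and all others are i.i.d.\ uniform. Thus,
\[F_0=\bbE\left[z^{N_o}\right]\ge p,\qquad F_{i-1}=\int_0^1F_i\,\md u_i,\qquad F_m=z^{N_o}.\]

Fix $i\ge1$ and $u_1,\dots,u_{i-1}$. Set $w=w_i$ and $g(u)=F_i(u_1,\dots,u_{i-1},u)$. Given $u\in[0,1]$, let $\bbE'$ be the expectation with the first $i$ labels frozen at $u_1,\dots,u_{i-1},u$. Then $g(u)=\bbE'[z^{N_o}]$ and $g(1)=\bbE'[z^{N_o^w}]$. Both $z^{N_o^w}$ and $z^{N_w}$ are nondecreasing in the remaining labels, so Lemma~\ref{lem:kill} and the Harris inequality yield
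\[g(1)\ge g(u)\ge\bbE'\left[z^{N_o^w}z^{N_w}\right]\ge g(1)\,\bbE'\left[z^{N_w}\right].\]
Now $N_w$ only depends on the labels of sites strictly earlier than $w$, and by our choice of order none of these is frozen. Hence, $\bbE'[z^{N_w}]=\bbE[z^{N_w}]\ge p$ by \eqref{eq:laplace}. So Lemma~\ref{lem:one} applies to $g$ and gives
\[\int\frac{\lambda(\md u_i)}{F_i(u_1,\dots,u_i)}\le\frac1{F_{i-1}(u_1,\dots,u_{i-1})}.\]
Using this for $i=m,m-1,\dots,1$, we obtain
\[\int z^{-N_o}\,\md\lambda^{\otimes m}\le\frac1{F_0}\le\frac1p.\]
For labels of law $\lambda$, the copy $\xi^0$ reaches $o$ with probability $\theta_n(\ups_p)$. When it does, so do $\xi^1,\dots,\xi^n$, and $N_o=n+1$. Markov's inequality now gives $\theta_n(\ups_p)\le z^{n+1}/p\le z^n/p$, as claimed.
\end{proof}

\subsection{The interior and parametrisations}
\label{subsec:conclusion}
Let $E$ be the set of absorbing attractive PCA for which there exist $c,C>0$ with $\theta_n\le Ce^{-cn}$ for all $n\ge0$. By \eqref{eq:S}, we have $E\subset S$. Moreover, if $\ups\in S$ and $p\in(0,1)$, then Theorem~\ref{th:death} applies for $k$ large enough. Thus,
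\begin{equation}
\label{eq:key}
\ups\in S,\ p\in(0,1)\quad\Longrightarrow\quad\ups_p\in E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\ups\in\Int(S)$. As $\delta_\bone$ is not invariant, $\ups(\{\varnothing\})>0$. So, for $p<1$ close enough to $1$, formula \eqref{eq:death} defines an absorbing attractive PCA $\ups_{1/p}$, and it belongs to $S$. By \eqref{eq:key}, $\ups=(\ups_{1/p})_p\in E$.

Every $\ups\in E$ satisfies \eqref{eq:main:1}, since $\bbP_\ups(\eta_0^\bone(t)\neq0)\le\theta_t$ by \eqref{eq:absorbing}. It also satisfies \eqref{eq:main:2}. Indeed, as the PCA is absorbing, $\eta_x^A(t)=1$ requires that $\|x-y\|_\infty\le r(t+1)$ for some $(y,s)\in A$. Comparing with the initial condition $\bone$, we get
\[\bbP_\ups\left(\eta^A(t)\neq\bzero\right)\le|A|\,(2r(t+1)+1)^d\,\theta_t,\]
and the polynomial factor disappears upon changing $c$ and $C$.

Finally, $E$ is open by Proposition~\ref{prop:open} below, so $E\subset\Int(S)$. Letting $p\to1$ in \eqref{eq:key} gives $S\subset\overline E\subset\overline{\Int(S)}$.
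\end{proof}

\begin{prop}
\label{prop:open}
Every absorbing attractive PCA satisfies
\begin{equation}
\label{eq:submult}
\theta_{n+m}\le(2rm+1)^d\,\theta_m\,\theta_n
\end{equation}
for all $n\ge0$ and $m\ge1$. Consequently, $E$ is open.
\end{prop}
\begin{proof}
Suppose that $\xi^0$ reaches a site $(x,t)$ with $t>n$, and pick $(y,s)\in\xi^0\cap((x,t)+R)$. If $s\ge n$, then $\xi^0$ reaches $(y,s)$ by \eqref{eq:absorbing}. If $s<n$, then $(y,s)\in(x,n)+R$, so $\xi^0$ reaches $(x,n)$. Either way, $\xi^0$ reaches a site with time in $[n,t)$ at spatial distance at most $r$ from $x$.

Now assume that $\xi^0$ reaches $(0,n+m)$. Repeating the above step at most $m$ times, we see that $\xi^0$ reaches some $(x,n)$ with $\|x\|_\infty\le rm$. This event has probability at most $(2rm+1)^d\theta_n$ and depends on labels of time less than $n$. In addition, $\xi^n\supset\xi^0$ reaches $(0,n+m)$. This event has probability $\theta_m$ and depends on labels of time at least $n$. Independence gives \eqref{eq:submult}.

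If $\alpha=(2rm+1)^d\theta_m<1$ for some $m\ge1$, then \eqref{eq:submult} yields $\theta_n\le\alpha^{\lfloor n/m\rfloor}$, so the PCA is in $E$. Conversely, each PCA in $E$ has such an $m$. Hence,
\[E=\bigcup_{m\ge1}\left\{\ups:(2rm+1)^d\,\theta_m(\ups)<1\right\}.\]
Each set in this union is open. Indeed, $\theta_m(\ups)$ is the $\bbP_\ups$-probability of an event involving finitely many $\cU_{x,t}$, and thus a polynomial in $\ups$.
\end{proof}

We finish with strongly increasing curves.

\begin{proof}[Proof of Theorem~\ref{th:curves}]
For $X\subset R$, the system $\sD=\{\cU\in\sU:X\notin\cU\}$ is downward closed, contains $\varnothing$ and does not contain $\Omega_R$. For this choice, \eqref{eq:strong} reads $\frac{\md}{\md a}\varphi_{\nu^a}(X)\ge\kappa\varphi_{\nu^a}(X)$. Fix $b\in(a,a_{\mathrm c})$ and set $\ups=\nu^b\in S$ and $p=e^{-\kappa(b-a)}$. Integrating from $a$ to $b$, we find $\varphi_{\nu^a}\le p\varphi_\ups=\varphi_{\ups_p}$. So $\nu^a$ is absorbing and $\theta_n(\nu^a)\le\theta_n(\ups_p)$ for all $n$. By \eqref{eq:key}, $\nu^a\in E$, and we have already seen that this implies \eqref{eq:main:1} and \eqref{eq:main:2}.
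\end{proof}

\section{Further directions}
\label{sec:further}
Theorem~\ref{th:death} does not assume that $\ups\in S$, so it also carries information outside the subcritical phase. If $\rho$ is the density of the upper invariant measure of an absorbing attractive PCA $\ups$, then $\lim_k\theta_k(\ups)\le|R|\rho$ by the union bound. Hence, $\ups_p\in S$ whenever $0\le p<1-|R|\rho$. In other words, we have the mean-field lower bound
\[\rho\ge\frac{1-\sup\{p\in[0,1]:\ups_p\in S\}}{|R|}.\]

We have only treated discrete time. For a spin system, the natural replacement for $N_w$ is the Lebesgue measure of the set of starting times whose copy reaches $w$, which suggests the following.

\begin{ques}
Does an analogue of Theorem~\ref{th:death} hold for the continuous-time systems studied in \cite{BDM}?
\end{ques}

\end{document}
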